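\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\ged}{ged}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ASreg}{ASreg}
\DeclareMathOperator{\CMreg}{CMreg}
\DeclareMathOperator{\Torreg}{Torreg}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bfl}{\mathfrak l}

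\begin{document}
\title{Homological regularities without dualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any connected graded algebra of finite depth $e$. We show that
the top degrees of $H^e_{\fm}(A)$ and $\Tor^A_e(\Bbbk,\Bbbk)$ add up to
zero if $A$ is Artin--Schelter regular (with no growth condition imposed),
and to at least the smallest degree of a generator otherwise. This bound is
sharp. It removes the noetherian and dualizing complex hypotheses from the
numerical regularity criterion of Kirkman, Won and Zhang, and extends that
criterion to all real weights. A relative version strengthens their
Hilbert series and concavity criteria. We also construct a non-Koszul
algebra of dimension $64$ whose trivial module has Tor-regularity one.
Thus the Avramov--Peeva theorem fails for noncommutative algebras of
concavity zero.
\end{abstract}

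\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix a field $\Bbbk$. By a {\it connected graded} algebra we mean a
$\Bbbk$-algebra $A=\bigoplus_{i\geq 0}A_i$ with $A_0=\Bbbk$; no finiteness
condition is implied. Put $\fm=A_{\geq 1}$. For a graded vector space $M$,
let $\deg M$ and $\ged M$ be the supremum and the infimum of the integers
$j$ with $M_j\neq 0$. We write
$$t_i^A=\deg\Tor_i^A(\Bbbk,\Bbbk),\qquad \alpha(A)=\ged\fm,\qquad
\depth A=\inf\{i\mid \Ext^i_A(\Bbbk,A)\neq 0\}.$$
So $\alpha(A)\geq 1$ is the smallest degree of a generator of $A$.

The regularity of a graded module can be measured by its free resolution
or by its local cohomology. Over a standard graded polynomial ring the two
measurements agree \cite{EG}, and R\"omer showed that this singles out the
polynomial rings among commutative Koszul algebras \cite{Rom}. In the
noncommutative setting the role of polynomial rings is taken by the
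following algebras.

\begin{definition}[\cite{AS}, \cite{Rog}]\label{def0.1}
A connected graded algebra $A$ is {\it weakly AS regular of type
$(d,\bfl)$} if it has global dimension $d<\infty$ and, on both sides,
$\Ext^i_A(\Bbbk,A)=0$ for $i\neq d$ and
$\Ext^d_A(\Bbbk,A)\cong\Bbbk(\bfl)$. It is {\it AS regular} if it also has
finite Gelfand--Kirillov dimension.
\end{definition}

A left or right noetherian connected graded algebra of finite global
dimension has finite Gelfand--Kirillov dimension \cite{StZ}. Hence the word
``weakly'' can be dropped for such algebras.

\begin{definition}[\cite{Jo,KWZ1,KWZ2}]\label{def0.2}
For a real number $\xi$, set
$$\Torreg_\xi({}_A\Bbbk)=\sup_i\{t_i^A-\xi i\},\qquad
\CMreg_\xi(A)=\sup_i\{\deg H^i_{\fm}(A)+\xi i\},$$
$$\ASreg_\xi(A)=\Torreg_\xi({}_A\Bbbk)+\CMreg_\xi(A).$$
If $\depth A=\infty$, then all $H^i_{\fm}(A)$ vanish
[Lemma~\ref{lem1.1}] and we put $\ASreg_\xi(A)=-\infty$. The subscript is
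omitted when $\xi=1$.
\end{definition}

Building on work of J{\o}rgensen \cite{Jo} and of Dong and Wu \cite{DW},
Kirkman, Won and Zhang proved the following criterion.

\begin{theorem}[{\cite[Theorem 0.8]{KWZ1}, \cite[Theorem 0.6]{KWZ2}}]
\label{thm0.3}
Suppose that $A$ is connected graded and noetherian and has a balanced
dualizing complex. Let $\xi\leq 1$. Then $A$ is AS regular if and only if
$\ASreg_\xi(A)=0$.
\end{theorem}

Their proof relies on local duality, which is unavailable even for some
noetherian algebras \cite[Example 5.1]{KWZ1}. They ask, after
\cite[Theorem 0.6]{KWZ2}, whether $\ASreg_\xi(A)=0$ still forces regularity
when $\xi>1$. Wu and Yi \cite{WY} recently extended Theorem~\ref{thm0.3} to
algebras with $A_0$ semisimple; on connected graded algebras their
hypotheses are the same as above.

Our main theorem needs neither a chain condition nor a dualizing complex,
and it involves only one local cohomology module and one $\Tor$ group.

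\begin{theorem}\label{thm0.4}
Let $A$ be any connected graded algebra of finite depth $e$. If $A$ is
weakly AS regular, then $\deg H^e_{\fm}(A)+t^A_e=0$. Otherwise
$$\deg H^e_{\fm}(A)+t_e^A\geq\alpha(A).$$
\end{theorem}

The bound is attained for every value of $e$ and of $\alpha(A)$
[Example~\ref{ex5.1}]. Since no weight appears in it, all weights can be
treated at once.

\begin{theorem}\label{thm0.5}
Let $A$ be any connected graded algebra and let $\xi$ be any real number.
\begin{enumerate}
\item $\ASreg_\xi(A)=0$ if and only if $A$ is weakly AS regular and
$\xi\leq\alpha(A)$.
\item If $A$ has finite depth and is not weakly AS regular, then
$\ASreg_\xi(A)\geq\alpha(A)$.
\end{enumerate}
In particular, a left or right noetherian connected graded algebra is AS
regular if and only if $\ASreg(A)=0$.
\end{theorem}

Part (1) answers the question from \cite{KWZ2} affirmatively. The method
also applies to algebras that are not connected. For these,
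\cite[Theorem 1.10]{WY} deduces regularity from $\ASreg_\xi(A)=0$, for a
given $\xi\leq1$, assuming a balanced dualizing complex and the left and
right Auslander--Buchsbaum formulas. We drop the second assumption and
weaken the first. The terminology is recalled in Section~\ref{sec3}.

\begin{theorem}\label{thm0.6}
Let $A$ be a noetherian locally finite $\mathbb N$-graded algebra with
$A_0$ semisimple. Assume that every indecomposable graded projective module
has some nonzero local cohomology, as is the case when $A$ has a balanced
dualizing complex. If $\ASreg_\xi(A)\leq 0$ for some $\xi\leq 1$, then each
block of $A$ is $\mathbb N$-graded AS regular with a single Gorenstein
parameter.
\end{theorem}

The other criteria in \cite{KWZ1} use a {\it finite map} $T\to A$, that is,
a graded algebra map making $A$ a finitely generated $T$-module on each
side. For instance, \cite[Theorems 0.3 and 4.6]{KWZ1} state that if $T$ is
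noetherian, Koszul and AS regular and $A$ is $s$-Cohen--Macaulay, then $A$
is AS regular exactly when its Hilbert series $h_A(t)$ has degree $-s$. In
the next theorem $T$ need not be regular and $A$ need not be
Cohen--Macaulay.

\begin{theorem}\label{thm0.7}
Let $T\to A$ be a map of connected graded algebras with $T$ right
noetherian and $A_T$ finitely generated. Suppose that $e=\depth A$ is
finite.
\begin{enumerate}
\item $\deg H^e_{\fm}(A)\geq -t_e^T$, and equality implies that $A$ is AS
regular.
\item If $T$ is Koszul, then $A$ is AS regular if and only if
$\deg H^e_{\fm}(A)=-e$. In that case $A$ is Koszul.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor0.8}
Let $A$ be an $s$-Cohen--Macaulay connected graded algebra that admits a
finite map from a noetherian AS regular algebra.
\begin{enumerate}
\item $A$ is AS regular if and only if $\deg h_A(t)=-t_s^A$.
\item If $A$ also admits a finite map from a noetherian Koszul algebra,
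then $A$ is AS regular if and only if $\deg h_A(t)=-s$.
\end{enumerate}
\end{corollary}

The {\it concavity} $c(A)$ of \cite{KWZ1} is the infimum of
$-\CMreg(T)=\Torreg({}_T\Bbbk)$ over all finite maps $T\to A$ with $T$
noetherian and AS regular. A finitely generated commutative algebra
generated in degree one has concavity zero, and by the theorem of Avramov
and Peeva \cite{AP} it is Koszul as soon as $\Torreg(\Bbbk)$ is finite.
Question 5.15 of \cite{KWZ1} asks whether this holds for every algebra of
concavity zero. Question 5.14 there asks whether $\Torreg(\Bbbk)$, when
finite, is bounded by a function of the concavity. The answer to both is
no.

\begin{theorem}\label{thm0.9}
Over every field there is a $64$-dimensional connected graded algebra $A$,
generated by seven elements of degree one, with $\Torreg({}_A\Bbbk)=1$. For
all $n\geq1$, the algebra $A^{\otimes n}$ has concavity $0$ and its trivial
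module has Tor-regularity $n$.
\end{theorem}

Two older ideas enter the proofs. The first is to study the map
$\Ext_A(\Bbbk,A)\to\Ext_A(\Bbbk,\Bbbk)$. This is the evaluation map of
F\'elix, Halperin and Thomas \cite{FHT}. Over a singular commutative local
ring it vanishes, since no syzygy of the residue field has a free summand;
see Dutta \cite{Du} and Martsinkovsky \cite{Ma}. Proposition~\ref{pro2.1}
is a noncommutative counterpart of this fact. The second is to compute
homology over a trivial extension, as in Gulliksen \cite{Gu} and Palm\'er
and Roos \cite{PR}.

Section~\ref{sec1} fixes conventions. Section~\ref{sec2} proves the basic
inequality and Theorem~\ref{thm0.4}. Theorems~\ref{thm0.5} and
\ref{thm0.6} are proved in Section~\ref{sec3}, and the results on finite
maps and concavity in Section~\ref{sec4}. Section~\ref{sec5} gives
examples and says what is left open.

\section{Preliminaries}\label{sec1}

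Modules are $\mathbb Z$-graded, and are left modules unless we say
otherwise. The shift is given by $M(\ell)_j=M_{j+\ell}$. We write $\Hom_A$
for the direct sum of the spaces of homogeneous maps of all degrees, and
$\Ext_A$ for its derived functors. Local cohomology is
$$H^i_{\fm}(M)=\varinjlim_n\Ext^i_A(A/A_{\geq n},M),$$
and $A$ is {\it $s$-Cohen--Macaulay} if $H^i_{\fm}(A)\neq0$ exactly for
$i=s$.

Let $A$ be connected graded, with augmentation $\varepsilon:A\to\Bbbk$.
Every module that is bounded below has a minimal free resolution. For the
module $\Bbbk$ its $i$th term is $A\otimes\Tor_i^A(\Bbbk,\Bbbk)$, and its
length is the left and the right global dimension of $A$. Minimality gives
\begin{equation}\label{E1.0.1}\tag{E1.0.1}
\ged\Tor_i^A(\Bbbk,\Bbbk)\geq i\,\alpha(A)\quad(i\geq1),\qquad
\ged\Tor_1^A(\Bbbk,\Bbbk)=\alpha(A).
\end{equation}
The algebra $A$ is {\it Koszul} if $\Tor_i^A(\Bbbk,\Bbbk)$ is concentrated
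in degree $i$ for all $i$. A module $N$ is {\it bounded} if $N_j=0$ for
$|j|\gg0$.

\begin{lemma}\label{lem1.1}
Let $A$ be connected graded of depth $e\leq\infty$.
\begin{enumerate}
\item If $i<e$, then $\Ext^i_A(N,A)=0$ for all bounded $N$, and
$H^i_{\fm}(A)=0$.
\item If $e<\infty$, then $\deg H^e_{\fm}(A)=\deg\Ext^e_A(\Bbbk,A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The submodules $N_{\geq j}$ form a finite filtration of $N$ whose $j$th
factor is a direct sum of copies of $\Bbbk(-j)$. In each degree,
$\Ext^i_A(-,A)$ turns this factor into a product of copies of
$\Ext^i_A(\Bbbk,A)(j)$. This proves (1). It also shows that
$\deg\Ext^e_A(A/A_{\geq n},A)\leq\deg\Ext^e_A(\Bbbk,A)$ for all $n$. By
(1), $\Ext^{e-1}_A(\fm/A_{\geq n},A)=0$, so $\Ext^e_A(\Bbbk,A)$ embeds in
$\Ext^e_A(A/A_{\geq n},A)$ for all $n\geq1$. Part (2) follows on passing to
the limit.
\end{proof}

\section{Equalities and inequalities}\label{sec2}

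In this section $A$ is an arbitrary connected graded algebra of finite
depth $e$. The space $\Ext^e_A(\Bbbk,A)$ is a right $A$-module, and
$\varepsilon$ induces a map
$\varepsilon_*:\Ext^e_A(\Bbbk,A)\to\Ext^e_A(\Bbbk,\Bbbk)$.

\begin{proposition}\label{pro2.1}
The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is weakly AS regular.
\item[(b)] Some homogeneous $\phi\in\Ext^e_A(\Bbbk,A)$ satisfies
$\phi\fm=0$ and $\varepsilon_*(\phi)\neq0$.
\end{enumerate}
If they hold, then $A$ has type $(e,\bfl)$ with $\bfl=-\deg\phi$, the space
$\bigoplus_i\Tor^A_i(\Bbbk,\Bbbk)$ is finite dimensional, and
\begin{equation}\label{E2.1.1}\tag{E2.1.1}
\dim\Tor_i^A(\Bbbk,\Bbbk)_j=\dim\Tor^A_{e-i}(\Bbbk,\Bbbk)_{\bfl-j}
\qquad\text{for all $i,j$.}
\end{equation}
\end{proposition}

\begin{proof}
If (a) holds, then $A$ has global dimension $e$. Hence
$\Ext^e_A(\Bbbk,\Bbbk)\neq0$ and $\varepsilon_*$ is onto, so a generator of
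$\Ext^e_A(\Bbbk,A)\cong\Bbbk(\bfl)$ satisfies (b).

Now assume (b) and put $\bfl=-\deg\phi$. Let $F$ be the minimal free
resolution of ${}_A\Bbbk$, and let $Q$ be that of the right module
$\Bbbk(\bfl)$. Put $G^i=\Hom_A(F_i,A)$, which is zero for $i<0$. Since
$\depth A=e$, the sequence of right modules
$$0\to G^0\to\cdots\to G^{e-1}\to\ker(G^e\to G^{e+1})\to
\Ext^e_A(\Bbbk,A)\to0$$
is exact. The map $\Bbbk(\bfl)\to\Ext^e_A(\Bbbk,A)$, $1\mapsto\phi$, is
$A$-linear because $\phi\fm=0$. It therefore lifts to maps
$\gamma_i:Q_i\to G^{e-i}$ that commute with the differentials. For a left
module $M$, define
$$Q_i\otimes_AM\longrightarrow\Hom_A(F_{e-i},M),\qquad
q\otimes m\longmapsto\bigl(x\mapsto\gamma_i(q)(x)\,m\bigr).$$
This is a map of complexes, natural in $M$, and both complexes are exact
functors of $M$. So we obtain natural maps of degree zero
$$\theta^i_M:\Tor_i^A(\Bbbk(\bfl),M)\longrightarrow\Ext_A^{e-i}(\Bbbk,M)$$
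that commute with connecting homomorphisms.

\smallskip\noindent{\bf Claim.} $\theta^n_\Bbbk$ is injective for every
$n\geq0$.

\smallskip
The map $\theta^0_\Bbbk$ sends $1$ to $\varepsilon_*(\phi)\neq0$. For any
$M$, a nonzero homogeneous element of $M/\fm M$ survives under some
homogeneous map $M\to\Bbbk$. By naturality, $\theta^0_M$ is injective for
every $M$. Now let $Z_j$ be the $j$th syzygy of $\Bbbk$, so that
$Z_0=\Bbbk$ and $0\to Z_{j+1}\to F_j\to Z_j\to0$ is exact. Composing the
connecting homomorphisms of these sequences gives
$$\partial:\Tor_n^A(\Bbbk(\bfl),\Bbbk)\to\Tor_0^A(\Bbbk(\bfl),Z_n),\qquad
\partial':\Ext_A^{e-n}(\Bbbk,\Bbbk)\to\Ext_A^e(\Bbbk,Z_n),$$
with $\partial'\theta^n_\Bbbk=\theta^0_{Z_n}\partial$. The map $\partial$
is injective because each $F_j$ is flat. The claim follows.

\smallskip
Thus $\Tor_n^A(\Bbbk,\Bbbk)_j$ embeds in
$\Ext_A^{e-n}(\Bbbk,\Bbbk)_{j-\bfl}$. The latter is zero if $n>e$ or
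$j>\bfl$. So $F_n=0$ for $n>e$, and every $F_n$ is generated in degrees at
most $\bfl$. Taking $n=e$, and noting that $F_e\neq0$, we get
$F_e\cong A(-\bfl)$.

Let $b_1,\dots,b_r\in\fm$ be the nonzero coordinates of the image of the
generator of $F_e$ in a homogeneous basis of $F_{e-1}$ (with $r=0$ if
$e=0$). Then
$$\Ext^e_A(\Bbbk,A)\cong\Bigl(A\big/\textstyle\sum_ib_iA\Bigr)(\bfl),$$
and $\phi$ is the class of a nonzero scalar. As $\phi\fm=0$, we have
$\fm=\sum_ib_iA$. Hence $\Ext^e_A(\Bbbk,A)\cong\Bbbk(\bfl)$, and the $b_i$
generate $A$ as an algebra. So $A$ is locally finite, and so is each $F_n$.
Being generated in bounded degrees, each $F_n$ has finite rank.

It follows that $G$ is a minimal free resolution of the right module
$\Bbbk(\bfl)$, which gives \eqref{E2.1.1}. Its dual is $F$, which gives the
conditions of Definition~\ref{def0.1} on the other side.
\end{proof}

The class $\phi$ will be found by counting degrees. The count may be
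carried out over another algebra.

\begin{theorem}\label{thm2.2}
Let $T\to A$ be a map of connected graded algebras such that
$\Tor^T_q(A,\Bbbk)$ is bounded for all $q<e$. Then $t_e^T>-\infty$ and
$$\deg H^e_{\fm}(A)+t_e^T\geq0.$$
If the left side is less than $\alpha(A)$, then $A$ is weakly AS regular.
\end{theorem}

\begin{proof}
We first show that the restriction map
$\res:\Ext^e_A(\Bbbk,A)\to\Ext^e_T(\Bbbk,A)$ is injective. Complete the
natural map $A\otimes^L_T\Bbbk\to\Bbbk$ to a triangle
$C\to A\otimes_T^L\Bbbk\to\Bbbk\to C[1]$ of complexes of left $A$-modules.
By adjunction there is an exact sequence
$$\Ext_A^{e-1}(C,A)\to\Ext^e_A(\Bbbk,A)\xrightarrow{\res}
\Ext^e_T(\Bbbk,A).$$
The module $H^{-q}(C)$ is zero for $q<0$ and embeds in $\Tor_q^T(A,\Bbbk)$
for $q\geq0$. Consider the first quadrant spectral sequence
$$\Ext^p_A(H^{-q}(C),A)\Longrightarrow\Ext_A^{p+q}(C,A).$$
Its terms with $p+q=e-1$ vanish by Lemma~\ref{lem1.1}(1). So
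$\Ext^{e-1}_A(C,A)=0$ and $\res$ is injective.

In particular $\Ext^e_T(\Bbbk,A)\neq0$, so $t_e^T>-\infty$. By
Lemma~\ref{lem1.1}(2),
$$D:=\deg H^e_{\fm}(A)=\deg\Ext^e_A(\Bbbk,A).$$
There is nothing more to prove if $D=\infty$. Otherwise choose
$0\neq\phi\in\Ext^e_A(\Bbbk,A)_D$. Then $\phi\fm=0$, by the maximality of
$D$.

Let $E$ be the minimal free resolution of ${}_T\Bbbk$, and represent
$\res(\phi)\neq0$ by a map $\psi:E_e\to A$ of degree $D$. Some homogeneous
basis element $v$ of $E_e$ has $\psi(v)\neq0$. Thus
$$0\leq\deg\psi(v)=D+\deg v\leq D+t_e^T.$$
If $D+t_e^T<\alpha(A)$, then $\psi(v)$ is a nonzero scalar, so
$\varepsilon\psi\neq0$. Since $E$ is minimal, $\varepsilon\psi$ is nonzero
in $\Ext^e_T(\Bbbk,\Bbbk)$. This class is the restriction of
$\varepsilon_*(\phi)$. Hence $\varepsilon_*(\phi)\neq0$, and
Proposition~\ref{pro2.1} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm0.4}]
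If $A$ is weakly AS regular of type $(e,\bfl)$, then
$\deg H^e_{\fm}(A)=-\bfl$ by Lemma~\ref{lem1.1}(2), and $t_e^A=\bfl$ by
\eqref{E2.1.1}. Otherwise apply Theorem~\ref{thm2.2} to the identity map of
$A$.
\end{proof}

\section{Artin--Schelter regularities}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thm0.5}]
If $A$ has infinite depth, then it is not weakly AS regular and
$\ASreg_\xi(A)=-\infty$. So we may assume that $e=\depth A$ is finite. Then
$$\ASreg_\xi(A)\geq(t_e^A-\xi e)+(\deg H^e_{\fm}(A)+\xi e)
=t_e^A+\deg H^e_{\fm}(A),$$
and part (2) follows from Theorem~\ref{thm0.4}.

For part (1) it remains to treat a weakly AS regular algebra, say of type
$(e,\bfl)$. Here $H^i_{\fm}(A)=0$ for $i\neq e$, so
$\CMreg_\xi(A)=\xi e-\bfl$. By \eqref{E2.1.1},
$t^A_{e-i}=\bfl-\ged\Tor_i^A(\Bbbk,\Bbbk)$. Therefore
$$\ASreg_\xi(A)=\max_{0\leq i\leq e}
\{\xi i-\ged\Tor_i^A(\Bbbk,\Bbbk)\}.$$
The term with $i=0$ is zero. By \eqref{E1.0.1}, the maximum is zero if
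$\xi\leq\alpha(A)$, and is at least $\xi-\alpha(A)>0$ otherwise. The last
assertion follows from (1) and \cite{StZ}.
\end{proof}

For the rest of this section $A$ is noetherian, locally finite and
$\mathbb N$-graded, with $A_0$ semisimple. The regularities are defined as
in Definition~\ref{def0.2}, with $A_0$ in place of $\Bbbk$. Let
$P_i=Ae_i$, for $1\leq i\leq n$, be the indecomposable graded projective
modules up to shift, where the $e_i\in A_0$ are primitive idempotents. Let
$S_i$ and $S_i'$ be the simple tops of $Ae_i$ and $e_iA$.

As in \cite{WY}, $A$ is {\it $\mathbb N$-graded AS regular} of dimension
$d$ if it has global dimension $d$ and the functor $\RHom_A(-,A)$ sends
$S_i$ to $S'_{\sigma(i)}(\bfl_i)[-d]$ for some permutation $\sigma$. The
integers $\bfl_i$ are the {\it Gorenstein parameters}. If $A$ has a
balanced dualizing complex, then local duality (see \cite{VdB} and
\cite[Section 2]{WY}) shows that every nonzero finitely generated module
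has some nonzero local cohomology.

\begin{proof}[Proof of Theorem~\ref{thm0.6}]
Put $r=\Torreg_\xi(A_0)\geq0$. As $\CMreg_\xi(A)>-\infty$, the number $r$
is finite and $\CMreg_\xi(A)\leq-r$.

\smallskip\noindent{\bf Step 1.} {\it If $\Ext^m_A(S_i,A)_j\neq0$, then
$j+\xi m\leq-r$.}
We use the spectral sequence
$\Ext^p_A(S_i,H^q_{\fm}(A))\Rightarrow\Ext_A^{p+q}(S_i,A)$. The $p$th term
of the minimal projective resolution of $S_i$ is generated in degrees at
least $p$. So $j\leq\deg H^q_{\fm}(A)-p$ for some $p,q$ with $p+q=m$. Since
$\xi\leq1$, we get $j+\xi m\leq\deg H^q_{\fm}(A)+\xi q\leq-r$.

\smallskip\noindent{\bf Step 2.} {\it Suppose that
$d=d_i:=\inf\{m\mid\Ext^m_A(S_i,A)\neq0\}$ is finite. Then $S_i$ has
projective dimension $d$, and
$\RHom_A(S_i,A)\cong S'_{\sigma(i)}(\bfl_i)[-d]$ for some index
$\sigma(i)$, where $\bfl_i=r+\xi d$.}

Let $F$ be the minimal projective resolution of $S_i$, let
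$G=\Hom_A(F,A)$, and let $C=\coker(G^{d-1}\to G^d)$. Then
$G^0\to\cdots\to G^d$ is a minimal projective resolution of $C$, and $C$
contains $U=\Ext^d_A(S_i,A)$. By the definition of $r$, the module $C$
lives in degrees at least $-r-\xi d$. By Step 1, $U$ lives in degrees at
most $-r-\xi d$. Hence $U$ is concentrated in this degree, $U\fm=0$, and
$U\cap C\fm=0$. As $C/C\fm$ is semisimple, $U$ is a direct summand of $C$.

The module $C$ is indecomposable. Indeed, a decomposition of $C$ would
split its minimal resolution, and hence the dual complex
$F_d\to\cdots\to F_0$, into two nonzero summands. One of them is zero in
position $0$, because $F_0=P_i$. Its lowest nonzero term is then a direct
summand of some $F_m$, with $m\geq1$, that is killed by the differential.
This contradicts minimality.

So $C=U$, and this module is simple. The equality $C=U$ says that
$G^d\to G^{d+1}$ is zero. Hence $F_{d+1}=0$, and Step 2 is proved. Note
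also that $F_d\cong P_{\sigma(i)}(-\bfl_i)$.

\smallskip\noindent{\bf Step 3.} {\it Every $d_i$ is finite and $\sigma$ is
a permutation.}
Fix $k$. Since $P_k$ has some nonzero local cohomology, the argument of
Lemma~\ref{lem1.1}(1) gives $i$ and $m$ with
$\Ext^m_A(S_i,A)e_k=\Ext^m_A(S_i,P_k)\neq0$. Then $d_i<\infty$ and
$k=\sigma(i)$. So $\sigma$ maps the set $\{i\mid d_i<\infty\}$ onto
$\{1,\dots,n\}$, which proves Step 3.

\smallskip\noindent{\bf Step 4.} {\it The number $d_i$ is constant on each
block.}
Draw an arrow $i\to k$ if $\Tor_1^A(S'_k,S_i)\neq0$, or equivalently if
$\Ext^1_A(S_i,S_k)\neq0$. The blocks of $A$ correspond to the connected
components of this quiver. Let $\Sigma$ be the set of vertices reachable
from a given vertex, including that vertex. For $i\in\Sigma$, the minimal
resolution of $S_i$ involves only the $P_k$ with $k\in\Sigma$. Its last
term shows that $\sigma(\Sigma)=\Sigma$. Its dual is the minimal resolution
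of $S'_{\sigma(i)}(\bfl_i)$, so every arrow ending in $\Sigma$ starts in
$\Sigma$. Hence $\Sigma$ is a whole component: any two vertices of a
component are joined by directed paths in both directions.

An arrow $i\to k$ gives a nonzero, non-invertible morphism
$S_i\to S_k(-b)[1]$ of perfect complexes, for some $b$. Its dual
$$S'_{\sigma(k)}(\bfl_k+b)[-d_k-1]\longrightarrow
S'_{\sigma(i)}(\bfl_i)[-d_i]$$
is again nonzero and non-invertible. By Schur's lemma and the vanishing of
negative $\Ext$ groups, $1+d_k-d_i\geq1$. So $d_i\leq d_k$ along every
arrow, and $d_i$ is constant on each component. Then so is
$\bfl_i=r+\xi d_i$, and the theorem follows.
\end{proof}

\section{Finite maps and concavity}\label{sec4}

From now on all algebras are connected graded.

\begin{proof}[Proof of Theorem~\ref{thm0.7}]
Each $\Tor^T_q(A,\Bbbk)$ is finite dimensional and $A$ is right noetherian.
So (1) follows from Theorem~\ref{thm2.2} and \cite{StZ}.

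If $T$ is Koszul, then $t_e^T=e$, since $t_e^T>-\infty$. Thus
$\deg H^e_{\fm}(A)=-e$ implies that $A$ is AS regular. Conversely, let $A$
be AS regular of type $(e,\bfl)$. Then $\deg H^e_{\fm}(A)=-\bfl$, so
$\bfl\leq e$ by (1). If $\Tor_i^A(\Bbbk,\Bbbk)_j\neq0$, then $j\geq i$ and
$\bfl-j\geq e-i$, by \eqref{E1.0.1} and \eqref{E2.1.1}. Hence $\bfl=e$ and
$j=i$.
\end{proof}

To pass to Hilbert series we need a known lemma; compare \cite{AZ,JZ} and
the proof of \cite[Theorem 4.6]{KWZ1}. We include the short argument.

\begin{lemma}\label{lem4.1}
Let $S\to A$ be a finite map with $S$ noetherian and AS regular. Then
$h_A(t)=\sum_j(\dim A_j)t^j$ is a rational function, and its expansion in
$\mathbb Q((t^{-1}))$ is $\sum_i(-1)^ih_{H^i_{\fm}(A)}(t)$. In particular,
$A$ has finite depth.
\end{lemma}

\begin{proof}
Put $\fn=S_{\geq1}$. For an injective $A$-module $I$ we have
$$\Ext^i_S(S/S_{\geq n},I)\cong\Hom_A(\Tor_i^S(A,S/S_{\geq n}),I).$$
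These $\Tor$ groups are finite dimensional, and for $i>0$ they live in
degrees at least $n$. So the direct limit over $n$ vanishes for $i>0$. For
$i=0$, the left ideals $AS_{\geq n}\subseteq A_{\geq n}$ have finite
codimension, so they are cofinal with the $A_{\geq n}$. Hence
$H^i_{\fn}(A)\cong H^i_{\fm}(A)$ for all $i$.

As ${}_SA$ has a finite resolution by free modules of finite rank, it is
enough to check the formula for the module $S$. Let $S$ have type
$(d,\bfl)$. On finite dimensional modules, $\Ext^i_S(-,S)$ vanishes for
$i\neq d$ and is exact for $i=d$. So $H^d_{\fn}(S)$ is the only local
cohomology, and its Hilbert series is $t^{-\bfl}h_S(t^{-1})$. By
\eqref{E2.1.1}, the polynomial
$p(t)=\sum_i(-1)^ih_{\Tor_i^S(\Bbbk,\Bbbk)}(t)=1/h_S(t)$ satisfies
$p(t)=(-1)^dt^{\bfl}p(t^{-1})$. This is the required identity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor0.8}]
We have $\depth A=s$ by Lemma~\ref{lem1.1}, and
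$\deg h_A(t)=\deg H^s_{\fm}(A)$ by Lemma~\ref{lem4.1}. Since $A$ is
noetherian, the two parts follow from Theorems~\ref{thm0.4} and
\ref{thm0.7}(2).
\end{proof}

\begin{remark}\label{rem4.2}
In the setting of Theorem~\ref{thm0.7},
$$\CMreg(A)+\Torreg({}_T\Bbbk)\geq\deg H^e_{\fm}(A)+t_e^T\geq0,$$
and $A$ is AS regular if the left side is zero. The case $T=A$ is the
criterion $\ASreg(A)=0$. Letting $T$ range over noetherian AS regular
algebras gives the criterion $c(A)+\CMreg(A)=0$ of
\cite[Theorem 0.12]{KWZ1}. So these two criteria are instances of one
inequality.
\end{remark}

We turn to Theorem~\ref{thm0.9}. Let $R$ be a finite dimensional connected
graded algebra. For finite dimensional right and left $R$-modules $X$ and
$Y$, put
$$P^R_{X,Y}=\sum_{i,j}\dim\Tor_i^R(X,Y)_j\,s^it^j,\qquad u=st,$$
where $s$ is now an indeterminate. Call $X$ {\it linear} if
$\Tor_i^R(X,\Bbbk)$ is concentrated in degree $i$ for all $i$. In that
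case, taking Euler characteristics gives
\begin{equation}\label{E4.2.1}\tag{E4.2.1}
P^R_{X,\Bbbk}=h_X(-u)/h_R(-u).
\end{equation}

\begin{lemma}\label{lem4.3}
Let $L$ be a left and $N$ a right $R$-module, both finite dimensional and
in nonnegative degrees. Let $A=R\oplus W$ be the trivial extension of $R$
by the bimodule $W=(L\otimes_\Bbbk N)(-1)$, so that $W^2=0$. For every
finite dimensional right $R$-module $X$,
$$P^A_{X,\Bbbk}=P^R_{X,\Bbbk}+u\,P^R_{X,L}\,P^A_{N,\Bbbk},$$
where $R$-modules are viewed as $A$-modules through $A\to R$.
\end{lemma}

\begin{proof}
The sequence $0\to W\to A\to R\to0$ of $(R,A)$-bimodules gives a triangle
$$W\otimes_A^L\Bbbk\to\Bbbk\to R\otimes^L_A\Bbbk\to
(W\otimes_A^L\Bbbk)[1]$$
of complexes of left $R$-modules. The second map is split by
$R\otimes_A^L\Bbbk\to R\otimes_A\Bbbk=\Bbbk$. Therefore
$$R\otimes^L_A\Bbbk\cong\Bbbk\oplus
\bigl(L(-1)\otimes_\Bbbk(N\otimes^L_A\Bbbk)\bigr)[1].$$
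Apply $X\otimes_R^L-$ and use the K\"unneth formula.
\end{proof}

The plan is to find a Koszul algebra $R$ and modules $L,N$ such that $N$ is
not linear although $N\otimes^L_RL$ is concentrated in bidegree $(0,0)$.
The nonlinear part of the resolution of $N$ then enters
$\Tor^A(\Bbbk,\Bbbk)$ once, and is never multiplied by itself.

\begin{proof}[Proof of Theorem~\ref{thm0.9}]
Let $\Lambda$ be the exterior algebra on $x_1,x_2,x_3$, all of degree one.
Let $\tau$ be the automorphism $x_i\mapsto-x_i$, and let $\delta$ be the
$\tau$-derivation given by
$$\delta(x_1)=x_2x_3,\qquad\delta(x_2)=x_3x_1,\qquad\delta(x_3)=x_1x_2.$$
(This is, up to sign, the Chevalley--Eilenberg differential of $\Bbbk^3$
with the cross product.) Then $\delta:\Lambda_1\to\Lambda_2$ is bijective,
$\delta(\Lambda_2)=0$, and $\delta\tau=-\tau\delta$. Form the Ore extension
$\Lambda[y;\tau,\delta]$, in which $\deg y=1$ and
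$y\omega=\tau(\omega)y+\delta(\omega)$. The element $y^2$ is central, since
$\tau^2=1$, $\delta^2=0$ and $\delta\tau+\tau\delta=0$. Put
$$R=\Lambda[y;\tau,\delta]/(y^2)=\Lambda\oplus\Lambda y
=\Lambda\oplus y\Lambda,\qquad h_R(t)=(1+t)^4.$$

\smallskip\noindent{\bf Step 1.} {\it $R$ is Koszul.}
As $R_\Lambda$ is free with basis $1,y$, we have
$\Tor^R_i(\Bbbk,R\otimes_\Lambda\Bbbk)=\Tor_i^\Lambda(\Bbbk,\Bbbk)$ and an
exact sequence $0\to\Bbbk(-1)\to R\otimes_\Lambda\Bbbk\to\Bbbk\to0$. These
give exact sequences
$$\Tor_i^\Lambda(\Bbbk,\Bbbk)_j\to\Tor_i^R(\Bbbk,\Bbbk)_j\to
\Tor_{i-1}^R(\Bbbk,\Bbbk)_{j-1}.$$
Since $\Lambda$ is Koszul, so is $R$, by induction on $i$. Thus
$P^R_{\Bbbk,\Bbbk}=(1-u)^{-4}$.

\smallskip\noindent{\bf Step 2.} {\it The modules.}
Let $L=R/Ry$ and $K=R/yR$. They have minimal free resolutions
$\cdots\to R(-2)\to R(-1)\to R$ whose maps are right, respectively left,
multiplication by $y$. In particular $K$ is linear and
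$P^R_{\Bbbk,L}=(1-u)^{-1}$. Identify $K$ with $\Lambda$ as a graded vector
space. For $\omega\in\Lambda_1$ we have $\omega y=\delta(\omega)-y\omega$
in $R$, so right multiplication by $y$ is a bijection $K_1\to K_2$. Define
the right module
$$N=(K_{\geq1}/K_3)(1).$$
Then $h_N(t)=3+3t$ and $y:N_0\to N_1$ is bijective. So the kernel and the
image of $y$ on $N$ are both $N_1$. The resolution of $L$ now shows that
$\Tor_i^R(N,L)=0$ for $i>0$ and that $N\otimes_RL\cong N_0$. That is,
$P^R_{N,L}=3$.

\smallskip\noindent{\bf Step 3.} {\it The resolution of $N$.}
The space $\Tor_i^R(K_{\geq1},\Bbbk)$ lives in degrees at least $i+1$. In
the long exact sequence of $0\to K_{\geq1}\to K\to\Bbbk\to0$ it lies
between $\Tor^R_{i+1}(\Bbbk,\Bbbk)$ and $\Tor^R_i(K,\Bbbk)$, which are
concentrated in degrees $i+1$ and $i$. Hence $K'=K_{\geq1}(1)$ is linear,
with $h_{K'}(t)=3+3t+t^2$. In the exact sequence
$0\to\Bbbk(-2)\to K'\to N\to0$, the first map induces zero on each
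$\Tor_i^R(-,\Bbbk)$ for degree reasons. By \eqref{E4.2.1},
$$P^R_{N,\Bbbk}=P^R_{K',\Bbbk}+st^2P^R_{\Bbbk,\Bbbk}
=\frac{3-3u+u^2+ut}{(1-u)^4}.$$

\smallskip\noindent{\bf Step 4.} {\it The algebra.}
Let $A$ be the trivial extension of $R$ by $(L\otimes_\Bbbk N)(-1)$. Its
Hilbert series is $(1+t)^4(1+3t)$, so $\dim A=64$. Lemma~\ref{lem4.3} with
$X=N$ gives $P^A_{N,\Bbbk}=P^R_{N,\Bbbk}/(1-3u)$. With $X=\Bbbk$ it then
gives
\begin{equation}\label{E4.3.1}\tag{E4.3.1}
\begin{aligned}
P^A_{\Bbbk,\Bbbk}
&=\frac1{(1-u)^4}+\frac{u\,(3-3u+u^2+ut)}{(1-u)^5(1-3u)}\\
&=\frac{1-u+u^3}{(1-u)^5(1-3u)}+t\,\frac{u^2}{(1-u)^5(1-3u)}.
\end{aligned}
\end{equation}
So $\Tor_i^A(\Bbbk,\Bbbk)$ lives in degrees $i$ and $i+1$, and degree $i+1$
occurs exactly when $i\geq2$. Hence $\Torreg({}_A\Bbbk)=1$. The coefficient
of $s$ in \eqref{E4.3.1} is $7t$, so $A$ is generated by seven elements of
degree one.

By the K\"unneth formula, the series of $A^{\otimes n}$ is the $n$th power
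of \eqref{E4.3.1}, so its trivial module has Tor-regularity $n$. Finally,
$A^{\otimes n}$ is finite dimensional. Thus any graded map
$\Bbbk[x]\to A^{\otimes n}$ with $\deg x=1$ is finite, and
$c(A^{\otimes n})=0$.
\end{proof}

\section{Examples and remarks}\label{sec5}

The first example shows that the bounds in Theorems~\ref{thm0.4} and
\ref{thm0.5}(2) cannot be raised.

\begin{example}\label{ex5.1}
Let $A=\Bbbk[x,y_1,\dots,y_e]/(x^2)$, with all variables of degree
$\alpha$. Then $A$ is $e$-Cohen--Macaulay and is not regular. We have
$\deg H^e_{\fm}(A)=\alpha-e\alpha$ and $t_i^A=i\alpha$ for all $i$. Hence
$$\deg H^e_{\fm}(A)+t_e^A=\ASreg_\alpha(A)=\alpha.$$
The value $\alpha(A)$ does not force the Gorenstein property. The algebra
$\Bbbk[x,y]/(x,y)^2$, with the standard grading, is Koszul and has
$\ASreg=1$, but its socle has dimension two. This settles a point raised in
\cite[Remark 5.7(2)]{KWZ1}.
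\end{example}

\begin{example}\label{ex5.2}
The two qualifications in Theorem~\ref{thm0.5} are needed.
\begin{enumerate}
\item The algebra $\Bbbk\langle x,y,z\rangle/(x^2+y^2+z^2)$ is weakly AS
regular of type $(2,2)$ and has exponential growth \cite{Zh}. So the word
``weakly'' cannot be omitted in part (1).
\item The polynomial ring in infinitely many variables of degree one is
Koszul. It has infinite depth, because $\fm$ contains regular sequences of
every length. So finite depth cannot be omitted in part (2).
\end{enumerate}
\end{example}

\begin{example}\label{ex5.3}
Without the Cohen--Macaulay hypothesis, one cannot replace
$\deg H^e_{\fm}(A)$ by $\deg h_A(t)$ in Theorem~\ref{thm0.7}(2). The
standard graded algebra
$$A=\Bbbk[x,y,z]/(xy(x-y),\,xz,\,yz,\,z^2)$$
has depth $0$ and is not regular, while $h_A(t)=(1+2t)/(1-t)$ has degree
$0$.
\end{example}

\begin{remark}\label{rem5.4}
If $A$ is left noetherian and there is an $n$ such that $H^n_{\fm}$
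vanishes on all finitely generated modules, then $A$ has finite depth.
Otherwise free modules of finite rank would have no local cohomology, and
the $n$th syzygy $Z_n$ of $\Bbbk$ would satisfy
$H^n_{\fm}(Z_n)\cong H^0_{\fm}(\Bbbk)\neq0$. In particular, algebras with a
balanced dualizing complex have finite depth \cite[Theorem 6.3]{VdB}.
\end{remark}

Theorem~\ref{thm0.5}(1) holds regardless of the depth. However, we have not
proved the inequality $\ASreg(A)\geq0$ for every noetherian algebra. By
Theorem~\ref{thm0.5}, it is equivalent to a positive answer to the
following question.

\begin{question}\label{q5.5}
Does every noetherian connected graded algebra have finite depth?
\end{question}

We also leave open whether Theorem~\ref{thm0.6} holds for $\xi>1$, and the
reverse direction of \cite[Question 5.14]{KWZ1}, namely whether a finite
concavity is bounded by a function of $\Torreg(\Bbbk)$.

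\end{document}
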